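\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\br}[1]{\langle #1\rangle}

\title{Flat bands for periodic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We construct an infinite cyclic covering of a closed hyperbolic surface and a periodic positive weight on it such that the weighted Laplacian has a square integrable eigenfunction. The weight can be taken in $W^{1,q}$ for any given finite $q$, hence H\"older continuous with any given exponent less than one. So a real scalar periodic elliptic operator of second order can have a flat band in dimension two, where unique continuation holds.
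\end{abstract}

\maketitle

%%%%% Section 1 %%%%%

\section{Introduction}\label{Introduction}

Floquet theory divides the spectrum of a periodic elliptic operator into bands. The operator has an eigenvalue exactly when one of the bands is flat, and otherwise its spectrum is absolutely continuous. Thomas \cite{T} ruled out flat bands for periodic Schr\"odinger operators on Euclidean space, and it is a long-standing problem to decide which scalar operators of second order, on Euclidean space or on an abelian covering of a closed manifold, behave in the same way; see the survey \cite{K}. In dimension one there are no flat bands. In dimension three and higher, they do occur. Filonov \cite{F} found operators with H\"older continuous coefficients having compactly supported eigenfunctions, and the Laplacian on the $\Z^2$-covering of a Heisenberg nilmanifold has Landau levels in its spectrum (cf.\ \cite{KOS}). The purpose of this paper is to show that they also occur in the remaining dimension two.

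Neither of the two constructions is available on a surface. The first is excluded by unique continuation, which in dimension two holds even for bounded measurable coefficients \cite{Al}. The second needs a circle bundle with nonzero real Euler class. The two-dimensional flat bands known to us belong to magnetic operators with nonzero flux \cite{AC,DN} or to systems \cite{BEWZ}, and the theorems on scalar periodic operators all assert absolute continuity. This was proved in the plane by Morame \cite{M} and by Birman and Suslina \cite{BS}, and Shargorodsky and Sobolev \cite{SS} treated rough metrics in the plane as well as simply connected waveguides. As reported in \cite[Section 2]{SS}, Shterenberg obtained it in the plane for weights of class $W^{1,q}$ with $q>2$. See also \cite{KT} for perforated domains and \cite{Gen} for generic coefficients. We will work with the class of weights $W^{1,q}$, and only change the topology.

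Let us specify the operators. By a \emph{periodic surface} we mean a connected Galois covering $\Z\to X\to\Sigma$ of a closed oriented Riemannian surface $\Sigma$. The generator of the deck group is denoted by $T$, and the metric and all functions on $\Sigma$ are lifted to $X$.

\begin{definition}
  A \emph{weight} is a positive continuous function $\sigma$ on $\Sigma$. The \emph{weighted Laplacian}
  \[
    H_\sigma=-\sigma^{-1}\Div(\sigma\nabla\,\cdot\,)
  \]
  is the self-adjoint operator on $L^2(X,\sigma)$ associated with the form $\int_X\sigma|\nabla U|^2$ on $W^{1,2}(X)$.
\end{definition}

Our main result is the following.

\begin{theorem}
  \label{main}
  For every $2<q<\infty$, there are a periodic surface $X\to\Sigma$ with $\Sigma$ hyperbolic and a weight $\sigma\in W^{1,q}(\Sigma)$ such that $H_\sigma$ has an eigenvalue $\lambda$. Moreover, some eigenfunction $U$ for $\lambda$ satisfies
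  \[
    |U(P)|\le C_1e^{-C_2d(P,P_0)^2}\qquad(P\in X)
  \]
  with $C_1,C_2>0$ and $P_0\in X$.
\end{theorem}

By the Sobolev embedding, $\sigma$ is H\"older continuous with exponent $1-\frac{2}{q}$. Note also that $H_\sigma=-\Delta-\nabla\log\sigma\cdot\nabla$ has a real-analytic principal part and a drift in $L^q$. The surface is explicit and depends on $q$. We stress that Theorem \ref{main} says nothing about smooth coefficients or about the Euclidean plane.

On a periodic graph, every eigenvalue has a compactly supported eigenfunction \cite{K}, as is the case for the eigenvalue in \cite{F}. Here the opposite happens.

\begin{corollary}
  \label{support}
  In Theorem \ref{main}, no eigenfunction of $H_\sigma$ vanishes on a nonempty open set.
\end{corollary}

We also get a sequence of closed surfaces, all with the same local geometry and weight, on which a fixed eigenvalue has multiplicity at least proportional to the genus.

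\begin{corollary}
  \label{multiplicity}
  In Theorem \ref{main}, $\lambda$ is an eigenvalue of multiplicity at least $d$ of the weighted Laplacian on $X/d\Z$ for every $d\ge 1$.
\end{corollary}

We prove Theorem \ref{main} by replacing the circle fiber of the Heisenberg example with a large finite cyclic group. This turns the constant magnetic field into a lattice of small Aharonov--Bohm fluxes, which disappear on a branched covering. The lowest Landau level is then no longer known to be flat, and we restore its flatness by a potential depending on one variable. After conjugation by a Gaussian, there is one obstruction for each Fourier mode $k$, located at the critical point $x=\frac{k}{2}$ of $x^2-kx$, and it is cancelled by the $k$-th Fourier coefficient of the potential. The potential is a distribution, but it is tame enough to be absorbed into a weight. Two ingredients are classical: the first order factorization of a magnetic Laplacian in terms of a theta function \cite{AC,DN}, and the removal of rational fluxes by a covering, used for half-integer fluxes in \cite{HHHO}.

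In Section \ref{Linearized equation}, we solve the linearized problem mode by mode. In Section \ref{Deformation}, we deform the lowest Landau level by a contraction argument. In Section \ref{Branched covering}, we construct the surface and check that it gives a small perturbation. In Section \ref{Eigenvalue}, we prove Theorem \ref{main} and its corollaries. Section \ref{Questions} lists some questions left open by the construction.

%%%%% Section 2 %%%%%

\section{Linearized equation}\label{Linearized equation}

In this section, we solve a family of linear ordinary differential equations indexed by $k\in\Z$, with estimates uniform in $k$. All functions in this section are real-valued.

Until the end of Section \ref{Branched covering}, we fix $0<\gamma\le\frac{1}{8}$, and $A\lesssim B$ means $A\le CB$ for a constant $C$ depending only on $\gamma$. We write
\[
  \br{x}=1+|x|,\qquad t_k(x)=\br{x-\tfrac{k}{2}},\qquad[h]_p(x)=\|h\|_{L^p(x-1,x+1)}.
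\]
The inequality $\br{x+x'}\le\br{x}\br{x'}$ will be used freely.

\subsection{Two integral operators}

Let $L_kh=(2x-k)h-h'$. Then
\begin{equation}
  \label{commutator}
  (\tfrac{d}{dx}-k)L_k=L_k(\tfrac{d}{dx}-k)+2.
\end{equation}
For a function $h$ such that $[h]_1$ has polynomial growth, we define
\begin{align*}
  E_kh&=\frac{1}{\sqrt{\pi}}\int_\R e^{-(\tau-\frac{k}{2})^2}h(\tau)\,d\tau,\\
  K_kh(x)&=\int_x^\infty e^{(x-\frac{k}{2})^2-(\tau-\frac{k}{2})^2}(h(\tau)-E_kh)\,d\tau.
\end{align*}
The function $K_kh$ is locally absolutely continuous, and
\begin{equation}
  \label{LK}
  L_kK_kh=h-E_kh.
\end{equation}

\begin{lemma}
  \label{K}
  Let $A,B\ge 0$.
  \begin{enumerate}
    \item If $[h]_1\le A+Bt_k$, then $|E_kh|\lesssim A+B$.

    \item If $[h]_2\le A+Bt_k$, then $[K_kh]_2\lesssim At_k^{-1}+B$.

    \item If $[h]_2\le A$, then $|K_kh|\lesssim At_k^{-\frac{1}{2}}$.
  \end{enumerate}
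\end{lemma}

\begin{proof}
  After a translation we may take $k=0$. We get (1) by summing over unit intervals. Put $\tilde{h}=h-E_0h$. By (1), $\tilde{h}$ satisfies the hypothesis of (2) or (3), up to a constant factor, whenever $h$ does. Since $\int_\R e^{-\tau^2}\tilde{h}\,d\tau=0$, the integral $\int_x^\infty$ defining $K_0h$ may be replaced by $-\int_{-\infty}^x$. We use the former for $x\ge 0$ and the latter for $x<0$. As $e^{-2|x||\tau|-\tau^2}\le 2e^{-\br{x}|\tau|}$, this gives
  \[
    |K_0h(x)|\le 2\int_\R e^{-\br{x}|\tau|}|\tilde{h}(x+\tau)|\,d\tau.
  \]
  We have $\br{x'}\ge\frac{1}{2}\br{x}$ for $|x'-x|\le 1$. So in the case (2), Minkowski's inequality yields
  \[
    [K_0h]_2(x)\lesssim\int_\R e^{-\frac{1}{2}\br{x}|\tau|}(A+B\br{x}\br{\tau})\,d\tau\lesssim A\br{x}^{-1}+B.
  \]
  In the case (3), the Cauchy--Schwarz inequality yields
  \[
    |K_0h(x)|^2\lesssim\int_\R e^{-\br{x}|\tau|}d\tau\int_\R e^{-|\tau|}|\tilde{h}(x+\tau)|^2d\tau\lesssim A^2\br{x}^{-1}.\qedhere
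  \]
\end{proof}

\begin{lemma}
  \label{R}
  Let $k\ne 0$ and $j\in\{0,1\}$, and suppose $[h]_2\le At_k^{-j}$. Then the equation $w'-kw=h$ has a unique solution $w=R_kh$ of polynomial growth, and
  \[
    [R_kh]_2\lesssim A\br{k}^{-1}t_k^{-j},\qquad|R_kh|\lesssim A\br{k}^{-\frac{1}{2}}.
  \]
\end{lemma}

\begin{proof}
  Uniqueness holds because $e^{kx}$ does not have polynomial growth. A solution is $-\int_0^\infty e^{-k\tau}h(x+\tau)d\tau$ for $k>0$ and $\int_{-\infty}^0e^{-k\tau}h(x+\tau)d\tau$ for $k<0$. Since $t_k(x+\tau)^{-1}\le\br{\tau}t_k(x)^{-1}$, the estimates follow from the inequalities of Minkowski and Cauchy--Schwarz as in Lemma \ref{K}.
\end{proof}

\subsection{Solution operator}

A sequence $h=(h_k)_{k\in\Z}$ of functions on $\R$ is called \emph{even} if $h_{-k}(-x)=h_k(x)$, and \emph{odd} if $h_{-k}(-x)=-h_k(x)$.

\begin{definition}
  Let $\mathcal{X}$ be the Banach space of quadruples $(f,g,s,v)$, where $f$ is an even sequence, $g$ is an odd sequence, $s$ is an odd function, and $v=(v_k)$ is a sequence of real numbers with $v_{-k}=v_k$. The norm is the least $A$ such that for all $k$ and on all of $\R$,
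  \begin{gather*}
    [f_k]_2\le A\br{k}^{\gamma-\frac{3}{2}}\left(1+\frac{\br{k}}{t_k}\right),\qquad[g_k]_2\le A\br{k}^{\gamma-1},\qquad|g_k|\le A\br{k}^{\gamma-\frac{1}{2}},\\
    |s|\le A\br{x}^{-\frac{1}{2}},\qquad|v_k|\le A\br{k}^\gamma.
  \end{gather*}
  Let $\mathcal{Y}$ be the Banach space of pairs $(\alpha,\beta)$ of an odd sequence $\alpha$ and an even sequence $\beta$. The norm is the least $A$ such that
  \[
    [\alpha_k]_p\le A\br{k}^{\gamma-1-\frac{1}{p}}(\br{k}+t_k)\quad(p=1,2),\qquad[\beta_k]_2\le A\br{k}^\gamma.
  \]
\end{definition}

We write $\delta_k$ for the number which is $1$ for $k=0$ and $0$ otherwise.

\begin{proposition}
  \label{linear}
  There is a bounded linear map $\mathcal{S}\colon\mathcal{Y}\to\mathcal{X}$ such that for $(f,g,s,v)=\mathcal{S}(\alpha,\beta)$, the functions $f_k,g_k$ are locally absolutely continuous and
  \begin{align}
    \label{linear 1}
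    L_kf_k-g_k-\delta_ks&=\alpha_k,\\
    \label{linear 2}
    g_k'-kg_k-2f_k+2x\delta_ks-v_k&=\beta_k
  \end{align}
  for all $k\in\Z$.
\end{proposition}

\begin{proof}
  Let $\|(\alpha,\beta)\|\le 1$, and set
  \begin{gather*}
    c_k=E_k\alpha_k,\qquad a_k=K_k\alpha_k,\qquad\rho_k=\beta_k+2a_k,\\
    b_k=K_k\rho_k,\qquad v_k=kc_k-E_k\rho_k.
  \end{gather*}
  Lemma \ref{K} (1) with the bound on $[\alpha_k]_1$, and (2) with the bound on $[\alpha_k]_2$, give
  \[
    |c_k|\lesssim\br{k}^{\gamma-1},\qquad[a_k]_2\lesssim\br{k}^{\gamma-\frac{3}{2}}\left(1+\frac{\br{k}}{t_k}\right).
  \]
  Hence $[\rho_k]_2\lesssim\br{k}^\gamma$, and a second application of Lemma \ref{K} gives
  \begin{equation}
    \label{b_k}
    |v_k|\lesssim\br{k}^\gamma,\qquad[b_k]_2\lesssim\br{k}^\gamma t_k^{-1},\qquad|b_k|\lesssim\br{k}^\gamma t_k^{-\frac{1}{2}}.
  \end{equation}

  For $k=0$, we put
  \[
    f_0=a_0,\qquad g_0=-b_0,\qquad s=b_0.
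  \]
  Since $\alpha_0$ is an odd function, $c_0=0$, and \eqref{linear 1} follows from \eqref{LK}. The left-hand side of \eqref{linear 2} is $L_0b_0-2a_0-v_0=\rho_0-2a_0=\beta_0$. The required bounds are contained in those above.

  For $k\ne 0$, we put
  \[
    f_k=a_k+R_kb_k,\qquad g_k=L_kR_kb_k-c_k.
  \]
  Again \eqref{linear 1} follows from \eqref{LK}. We have $g_k=(2x-2k)R_kb_k-b_k-c_k$, so $g_k$ is locally absolutely continuous and of polynomial growth. By \eqref{commutator} and \eqref{LK},
  \[
    g_k'-kg_k=L_kb_k+2R_kb_k+kc_k=\beta_k+2f_k+v_k,
  \]
  which is \eqref{linear 2}. By Lemma \ref{R} and \eqref{b_k}, $[R_kb_k]_2\lesssim\br{k}^{\gamma-1}t_k^{-1}$, so $f_k$ obeys the required bound. In particular $[\beta_k+2f_k+v_k]_2\lesssim\br{k}^\gamma$. By uniqueness, $g_k=R_k(\beta_k+2f_k+v_k)$, and both bounds on $g_k$ follow from Lemma \ref{R}.

  Finally, $(K_k)$, $(R_k)$ and $(L_k)$ each exchange even and odd sequences, and $E_{-k}h_{-k}=\pm E_kh_k$ according as $h$ is even or odd. Thus $f,g,s,v$ have the required parities.
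\end{proof}

%%%%% Section 3 %%%%%

\section{Deformation of a Landau level}\label{Deformation}

Let $\mathcal{C}=\C/2\pi i\Z$ be the cylinder with coordinate $z=x+iy$, and put
\[
  \partial=\partial_x-i\partial_y,\qquad\bar{\partial}=\partial_x+i\partial_y,
\]
so that $\bar{\partial}\partial$ is the flat Laplacian. For a function $h$ on $\mathcal{C}$, let $h_k(x)$ denote its $k$-th Fourier coefficient in $y$. In this section, we study the system
\begin{equation}
  \label{system}
  (2x-\partial)F=mG,\qquad\bar{\partial}G=(2+v)F.
\end{equation}
For $m=1$ and $v=0$, it has the solution $F=1$, $G=2x$, which corresponds to the state $e^{-x^2/2}$ in the lowest Landau level. We show that for $m$ near $1$, there is a real distribution $v=v(y)$ for which a solution of moderate growth persists.

\subsection{Fixed point}

For an even sequence $\mu$ of real functions, let $\|\mu\|_*$ be the least $A$ such that
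\[
  [\mu_k]_p\le A\br{k}^{\gamma-1-\frac{1}{p}}\qquad(p=1,2,\ k\in\Z).
\]
The convolution of sequences is $(\mu*g)_k=\sum_l\mu_{k-l}g_l$.

\begin{lemma}
  \label{products}
  For $w=(f,g,s,v)$ and $\tilde{w}=(\tilde{f},\tilde{g},\tilde{s},\tilde{v})$ in $\mathcal{X}$, the following hold.
  \begin{enumerate}
    \item $\|(2x\mu,0)\|_\mathcal{Y}\lesssim\|\mu\|_*$.

    \item $\|(\mu*g,0)\|_\mathcal{Y}\lesssim\|\mu\|_*\|w\|$.

    \item $\|(s\tilde{f},\,v*\tilde{f}-s\tilde{g})\|_\mathcal{Y}\lesssim\|w\|\|\tilde{w}\|$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The parities are as required, and we may assume that $\mu,w,\tilde{w}$ have norm one. Then (1) follows from $|2x|\le\br{k}+2t_k$.

  For $0<b<1<a$, we have $\sum_l\br{k-l}^{-a}\br{l}^{-b}\le C_{a,b}\br{k}^{-b}$, as one sees by splitting the sum at $|l|=\frac{1}{2}|k|$. Hence
  \begin{align*}
    [(\mu*g)_k]_1&\le\sum_l[\mu_{k-l}]_2[g_l]_2\le\sum_l\br{k-l}^{\gamma-\frac{3}{2}}\br{l}^{\gamma-1}\lesssim\br{k}^{\gamma-1},\\
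    [(\mu*g)_k]_2&\le\sum_l[\mu_{k-l}]_2\sup|g_l|\le\sum_l\br{k-l}^{\gamma-\frac{3}{2}}\br{l}^{\gamma-\frac{1}{2}}\lesssim\br{k}^{\gamma-\frac{1}{2}},
  \end{align*}
  which proves (2).

  For (3), we first have
  \[
    [s\tilde{f}_k]_1\lesssim[s\tilde{f}_k]_2\lesssim\br{x}^{-\frac{1}{2}}t_k^{-1}\br{k}^{\gamma-\frac{3}{2}}(\br{k}+t_k)\lesssim\br{k}^{\gamma-2}(\br{k}+t_k)
  \]
  because $\br{k}\le 2\br{x}t_k$. Next, $[s\tilde{g}_k]_2\le 1$. Finally,
  \begin{equation}
    \label{sum f}
    \sum_l\br{l}^\gamma[\tilde{f}_l]_2\le\sum_l\br{l}^{-\frac{5}{4}}+\sum_l\br{l}^{-\frac{1}{4}}\br{x-\tfrac{l}{2}}^{-1}\lesssim 1
  \end{equation}
  by $\gamma\le\frac{1}{8}$ and H\"older's inequality with exponents $5$ and $\frac{5}{4}$. Since $|v_{k-l}|\le\br{k}^\gamma\br{l}^\gamma$, we obtain $[(v*\tilde{f})_k]_2\lesssim\br{k}^\gamma$.
\end{proof}

\begin{lemma}
  \label{fixed point}
  There is $\epsilon>0$, depending only on $\gamma$, such that if $\|\mu\|_*\le\epsilon$, then the equation
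  \[
    w=\mathcal{S}(2x\mu+\mu*g+sf,\ v*f-sg)
  \]
  has a solution $w=(f,g,s,v)\in\mathcal{X}$ with $\|w\|\le\frac{1}{2}$.
\end{lemma}

\begin{proof}
  By Proposition \ref{linear} and Lemma \ref{products}, there is $C\ge 1$ such that on the ball $\|w\|\le r$, the right-hand side has norm at most $C(\epsilon+\epsilon r+r^2)$ and Lipschitz constant at most $C(\epsilon+2r)$. For $r=\frac{1}{4C}$ and $\epsilon=\frac{r}{4C}$, it is a contraction of this ball.
\end{proof}

\subsection{Regularity}

Let $v=v_0+W'(y)$, where $v_0\in\R$ and $W\in L^2(\R/2\pi\Z)$. For $h\in W^{1,2}_\loc$, the product $vh$ is defined as the distribution
\begin{equation}
  \label{product}
  vh=v_0h+\partial_y(Wh)-W\partial_yh.
\end{equation}
This operation commutes with multiplication by smooth functions.

\begin{proposition}
  \label{solution}
  Let $m\in L^{15}_\loc(\mathcal{C})$ be a real function which has period $1$ in $x$ and is even in each of $x$ and $y$. Suppose that the Fourier coefficients of $\mu=m-1$ satisfy $\|\mu\|_*\le\epsilon$, with $\epsilon$ as in Lemma \ref{fixed point}. Then \eqref{system} holds in the sense of distributions for some $v,F,G$ such that
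  \begin{enumerate}
    \item $v=v_0+W'(y)$, where $v_0$ and $W$ are real and $W\in L^a$ for all $a<\frac{1}{\gamma}$;

    \item $F\in W^{1,2}_\loc(\mathcal{C})$ is continuous and nonzero, and $|F|\le Ce^{|x|}$ for some $C$;

    \item $G\in L^3_\loc(\mathcal{C})$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  By the symmetries of $m$, the sequence $(\mu_k)$ is real and even. Take $(f,g,s,v)$ from Lemma \ref{fixed point}. Let $S(x)=\int_0^xs$, so that $|S'|\le 1$ and $|S|\le\br{x}^{\frac{1}{2}}$, and put
  \[
    F_k=e^S(\delta_k+f_k),\qquad G_k=e^S(2x\delta_k+g_k).
  \]
  With $\alpha=2x\mu+\mu*g+sf$ and $\beta=v*f-sg$, the equations \eqref{linear 1} and \eqref{linear 2} become
  \begin{equation}
    \label{modes}
    L_kF_k=G_k+(\mu*G)_k,\qquad G_k'-kG_k=2F_k+(v*F)_k.
  \end{equation}
  We define
  \[
    F=\sum_kF_ke^{iky},\qquad G=\sum_kG_ke^{iky},\qquad W=\sum_{k\ne 0}\frac{v_k}{ik}e^{iky}.
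  \]
  As $v_k=v_{-k}$ is real and $|v_k|\le\br{k}^\gamma$, the Hausdorff--Young inequality gives (1). Interpolating the two bounds on $g_k$, we get $[g_k]_3\le\br{k}^{\gamma-\frac{5}{6}}$, and the right-hand side is in $\ell^{3/2}$ because $\gamma<\frac{1}{6}$. So the inequalities of Hausdorff--Young and Minkowski give (3). By \eqref{sum f}, the series for $F$ converges in $L^2_\loc$. Moreover, the $L^2$-norm of $F$ and the $L^3$-norm of $G$ on the band $|x-x_0|<1$ are $O(\br{x_0}e^{S(x_0)})$. Since $[f_0]_2\le 1<[1]_2$, we have $F\ne 0$.

  The first equation in \eqref{modes} says that $\partial F=2xF-mG$. By H\"older's inequality, $mG\in L^{5/2}_\loc$. Interior regularity for the elliptic operator $\partial$ gives first $F\in W^{1,2}_\loc\subset L^{5/2}_\loc$, and then $F\in W^{1,5/2}_\loc$, with norm $O(\br{x_0}^3e^{S(x_0)})$ on the band $|x-x_0|<\frac{1}{2}$. The Sobolev embedding yields (2).

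  It remains to see that the distribution $vF$ has Fourier coefficients $(v*F)_k$. This is clear if $W$ is replaced by a partial sum of its series. The partial sums converge in $L^2$, so we can pass to the limit in \eqref{product}, and by \eqref{sum f} we can do so in the convolution. Thus the second equation in \eqref{modes} gives the second equation in \eqref{system}.
\end{proof}

%%%%% Section 4 %%%%%

\section{Branched covering}\label{Branched covering}

In this section, we define the periodic surface together with a function $m$ to which Proposition \ref{solution} applies.

\subsection{Theta function}

Consider the odd Jacobi theta function
\[
  \theta(z)=\sum_{j\in\Z}(-1)^je^{-\frac{1}{2}(j+\frac{1}{2})^2+(j+\frac{1}{2})z}.
\]
Its zeros are simple and form the lattice $\Lambda=\Z+2\pi i\Z$, and
\[
  \theta(z+1)=-e^{z+\frac{1}{2}}\theta(z),\quad\theta(z+2\pi i)=-\theta(z)=\theta(-z),\quad\theta(\bar{z})=\overline{\theta(z)}.
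\]
Therefore
\[
  \Gamma(z)=\log|\theta(z)|-\tfrac{1}{2}x^2
\]
is $\Lambda$-periodic, even in each of $x$ and $y$, and smooth off $\Lambda$. Near $0$, the function $\Gamma-\log|z|$ is smooth.

Let $N$ be a positive even integer, and put $n=N^2$. Then $\Theta(z)=\theta(Nz)$ is a holomorphic function on $\mathcal{C}$ with $\Theta(z+1)=e^{n(z+\frac{1}{2})}\Theta(z)$. We define
\[
  X=\{(z,\xi)\in\mathcal{C}\times\C\mid\xi^n=\Theta(z)\},\qquad T(z,\xi)=(z+1,\,e^{z+\frac{1}{2}}\xi).
\]
As the zeros of $\Theta$ are simple, $X$ is a Riemann surface. The projection $X\to\mathcal{C}$ has degree $n$ and is totally ramified along the discrete set $B=\{\xi=0\}$, so $X$ is connected. The automorphism $T$ generates a free and properly discontinuous action of $\Z$. The quotient $\Sigma$ is an $n$-sheeted covering of the torus $\C/\Lambda$, totally ramified over $n$ points and unramified elsewhere, so it is closed of genus $1+\frac{1}{2}n(n-1)$. We give $\Sigma$ its conformal hyperbolic metric.

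Finally, we define a function on $\mathcal{C}$ by
\begin{equation}
  \label{m}
  m(z)=e^{-\frac{2}{n}\Gamma(Nz)}=\frac{e^{x^2}}{|\xi|^2}.
\end{equation}
It has period $1$ in $x$, is even in each of $x$ and $y$, and is bounded below by a positive constant.

\subsection{Size of the perturbation}

\begin{lemma}
  \label{small}
  If $N$ is sufficiently large, then the following hold.
  \begin{enumerate}
    \item $m\in L^b_\loc$ for $b<\frac{2}{\gamma}$, and $\partial_ym\in L^b_\loc$ for $b<\frac{2}{1+\gamma}$.

    \item $\|m-1\|_*\lesssim N^{-\gamma}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $M=e^{-\frac{2}{n}\Gamma}-1$, so that $m(z)-1=M(Nz)$. On the rectangle $|x|\le\frac{1}{2}$, $|y|\le\pi$, we have $|\Gamma|\lesssim|z|^{-\frac{\gamma}{2}}$ and $|\partial_y^j\Gamma|\lesssim|z|^{-j}$ for $j=1,2$. If $n\ge\frac{4}{\gamma}$, we also have $e^{-\frac{2}{n}\Gamma}\lesssim|z|^{-\frac{\gamma}{2}}$. Hence
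  \begin{equation}
    \label{M}
    |\partial_y^jM|\lesssim n^{-1}|z|^{-j-\gamma}\qquad(j=0,1,2),
  \end{equation}
  which proves (1).

  Let $0<|x|\le\frac{1}{2}$. By \eqref{M}, $|M_0(x)|\lesssim n^{-1}$. For $l\ne 0$,
  \[
    |M_l(x)|\le\frac{1}{4\pi}\int_{-\pi}^\pi|M(x,y+\tfrac{\pi}{l})-M(x,y)|\,dy\lesssim n^{-1}|l|^{\gamma-1},
  \]
  where we use \eqref{M} with $j=0$ for $|y|\le\frac{2\pi}{|l|}$ and with $j=1$ for the other $y$. Integrating by parts twice, we also get $|M_l(x)|\lesssim n^{-1}l^{-2}|x|^{-1-\gamma}$. Using the first bound for $|x|\le\frac{1}{|l|}$ and the second one elsewhere, we obtain
  \[
    \|M_l\|_{L^p(-\frac{1}{2},\frac{1}{2})}\lesssim n^{-1}\br{l}^{\gamma-1-\frac{1}{p}}\qquad(p=1,2,\ l\in\Z).
  \]
  The Fourier coefficients of $\mu=m-1$ are $\mu_{Nl}(x)=M_l(Nx)$, and $\mu_k=0$ unless $N$ divides $k$. Since $M_l$ has period $1$, for $k=Nl$ we have
  \[
    [\mu_k]_p=2^{\frac{1}{p}}\|M_l\|_{L^p(-\frac{1}{2},\frac{1}{2})}\lesssim N^{-2}N^{1+\frac{1}{p}-\gamma}\br{k}^{\gamma-1-\frac{1}{p}}\le N^{-\gamma}\br{k}^{\gamma-1-\frac{1}{p}}.
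  \]
  This proves (2).
\end{proof}

%%%%% Section 5 %%%%%

\section{Eigenvalue}\label{Eigenvalue}

In this section, we turn the solution of \eqref{system} into an eigenfunction on $X$. It is enough to treat $q\ge 4$, and we set
\[
  \gamma=\frac{1}{2q},\qquad\frac{1}{p}=\frac{1}{2}+\frac{1}{q}.
\]
By Lemma \ref{small}, we can fix $N$ so that the function \eqref{m} satisfies the assumptions of Proposition \ref{solution}. Let $v=v_0+W'$, $F$ and $G$ be given by that proposition.

By a \emph{test function} we mean a bounded and compactly supported element of $W^{1,2}(X)$. Test functions are preserved under multiplication by locally bounded elements of $W^{1,2}_\loc(X)$. Unless $dxdy$ is written, integrals and gradients refer to the hyperbolic metric.

\subsection{Schr\"odinger equation}

We define a function on $X$ by
\[
  u=\bar{\xi}e^{-x^2}F.
\]
It is continuous and not identically zero. By \eqref{m}, $|u|=m^{-\frac{1}{2}}e^{-\frac{1}{2}x^2}|F|$, so
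\begin{equation}
  \label{decay}
  |u|\le Ce^{-\frac{1}{3}x^2}.
\end{equation}

\begin{proposition}
  \label{Schrodinger}
  We have $u\in W^{1,2}_\loc(X)$. There are a real function $V\in L^p(\Sigma)$ and a real vector field $Y\in L^q(\Sigma)$ such that for every test function $\varphi$,
  \begin{equation}
    \label{weak}
    \int_X\nabla u\cdot\nabla\varphi=\int_X\bigl(Vu\varphi-Y\cdot\nabla(u\varphi)\bigr).
  \end{equation}
\end{proposition}

\begin{proof}
  On $X-B$, $z$ is a local coordinate and $\xi$ is holomorphic without zeros. By \eqref{system} and \eqref{m}, we have there
  \begin{equation}
    \label{flat equation}
    \partial u=-\bar{\xi}e^{-x^2}mG=-\frac{G}{\xi},\qquad-\bar{\partial}\partial u=(2+v)\frac{F}{\xi}=(2+v)(mu).
  \end{equation}
  So $|\partial u|^2=e^{-x^2}m|G|^2$ is locally integrable on $\mathcal{C}$. The $L^2$-norm of a $1$-form is conformally invariant, hence the $(1,0)$-part of $du$ is square integrable near every point of $X$. Let $0\le\chi_j\le 1$ be logarithmic cutoff functions which vanish near $B$ and tend to $1$ in $W^{1,2}_\loc(X)$ and pointwise off $B$. As $u$ is bounded, the $(1,0)$-part of $d(\chi_ju)$ is bounded in $L^2_\loc$. By ellipticity, $u\in W^{1,2}_\loc(X)$.

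  Put
  \[
    Q_0=(2+v_0)m-W\partial_ym,\qquad Q_1=Wm,
  \]
  which are real functions on $\C/\Lambda$. Since $\frac{1}{q}>\gamma+\frac{\gamma}{2}$ and $\frac{1}{p}>\gamma+\frac{1+\gamma}{2}$, Proposition \ref{solution} (1), Lemma \ref{small} (1) and H\"older's inequality show that $Q_0\in L^p$ and $Q_1\in L^q$ with respect to $dxdy$. By \eqref{product}, \eqref{flat equation} and the conformal invariance of the Dirichlet integral,
  \[
    \int_X\nabla u\cdot\nabla\varphi=\int_X\bigl(Q_0u\varphi-Q_1\partial_y(u\varphi)\bigr)\,dxdy
  \]
  for $\varphi\in C_c^\infty(X-B)$. The pullback of $dxdy$ to $\Sigma$ is $J$ times the area form, for a bounded function $J\ge 0$, and the vector field $\partial_y$ has length $J^{-\frac{1}{2}}$. We define $V=JQ_0$ and $Y=JQ_1\partial_y$. Then
  \[
    \int_\Sigma|V|^p=\int_\Sigma J^{p-1}|Q_0|^p\,dxdy,\qquad\int_\Sigma|Y|^q=\int_\Sigma J^{\frac{q}{2}-1}|Q_1|^q\,dxdy
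  \]
  are finite, and \eqref{weak} holds for $\varphi\in C_c^\infty(X-B)$.

  Since $p>1$, $q>2$ and $u$ is bounded, the Sobolev embedding shows that both sides of \eqref{weak} are continuous in the $W^{1,2}$-norm of $\varphi$, for $\varphi$ supported in a fixed compact set. Multiplying by $\chi_j$ and mollifying, we can approximate any test function in this norm by elements of $C_c^\infty(X-B)$. This completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

What is left is to absorb the potential $V+\Div Y$ into a weight.

\begin{proof}
  [Proof of Theorem \ref{main}]
  Let $c$ be the mean value of $V$, and let $\eta$ be a real solution of
  \[
    -\Delta\eta=V+\Div Y-c
  \]
  on $\Sigma$. By the Calder\'on--Zygmund estimates and the embedding $W^{2,p}\subset W^{1,q}$, we have $\eta\in W^{1,q}(\Sigma)$. In particular $\eta$ is continuous. The right-hand side of \eqref{weak} equals $\int_X(\nabla\eta\cdot\nabla(u\varphi)+cu\varphi)$. We write $u=e^\eta u_1$, replace $\varphi$ by $e^\eta\varphi$, and expand. The terms $\nabla\eta\cdot\nabla(u_1\varphi)$ cancel, and we get
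  \begin{equation}
    \label{u_1}
    \int_Xe^{2\eta}\nabla u_1\cdot\nabla\varphi=\int_Xe^{2\eta}V_1u_1\varphi,\qquad V_1=c+|\nabla\eta|^2\in L^{\frac{q}{2}}(\Sigma),
  \end{equation}
  for all test functions $\varphi$.

  Since $\frac{q}{2}>1$, the functional $\int_\Sigma e^{2\eta}(|\nabla\psi|^2-V_1\psi^2)$ attains its minimum among real $\psi\in W^{1,2}(\Sigma)$ with $\int_\Sigma e^{2\eta}\psi^2=1$. Denote the minimum by $-\lambda$, and take a minimizer $\psi\ge 0$. Its lift satisfies
  \begin{equation}
    \label{psi}
    \int_Xe^{2\eta}\nabla\psi\cdot\nabla\varphi=\int_Xe^{2\eta}(V_1-\lambda)\psi\varphi.
  \end{equation}
  In dimension two, weak solutions of a uniformly elliptic equation in divergence form with a potential in $L^r$, $r>1$, are continuous, and the nonnegative ones satisfy Harnack's inequality \cite{S}. So $\psi$ is continuous and positive. Moreover,
  \[
    -\Delta\psi=2\nabla\eta\cdot\nabla\psi+(V_1-\lambda)\psi\in L^p(\Sigma),
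  \]
  so $\psi\in W^{2,p}(\Sigma)\subset W^{1,q}(\Sigma)$. We define
  \[
    \sigma=e^{2\eta}\psi^2,\qquad U=\frac{u_1}{\psi}=\sigma^{-\frac{1}{2}}u.
  \]
  Then $\sigma$ is a weight in $W^{1,q}(\Sigma)$. We test \eqref{u_1} with $\psi\varphi$ and \eqref{psi} with $u_1\varphi$, and subtract. As $\psi\nabla u_1-u_1\nabla\psi=\psi^2\nabla U$, the result is
  \begin{equation}
    \label{eigen}
    \int_X\sigma\nabla U\cdot\nabla\varphi=\lambda\int_X\sigma U\varphi.
  \end{equation}

  By \eqref{decay}, $|U|\le Ce^{-\frac{1}{3}x^2}$. Testing \eqref{eigen} with $\chi(x-j)^2\bar{U}$ for a fixed cutoff function $\chi$ and $j\in\Z$, we see that the $W^{1,2}$-norm of $U$ on $\{|x-j|\le 1\}$ is $O(e^{-\frac{1}{4}j^2})$. Hence $U\in W^{1,2}(X)$, and \eqref{eigen} extends to all $\varphi\in W^{1,2}(X)$. As $U\ne 0$, it is an eigenfunction of $H_\sigma$ for $\lambda$. Since $\Sigma$ is compact and $x\circ T=x+1$, we have $d(P,P_0)\le C\br{x(P)}$, and the Gaussian bound follows.
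\end{proof}

The two corollaries are now straightforward.

\begin{proof}
  [Proof of Corollary \ref{support}]
  In a conformal chart, an eigenfunction is a weak solution of a uniformly elliptic equation in divergence form with bounded real coefficients. By \cite{Al}, such a solution on a connected planar domain vanishes identically if it vanishes on a nonempty open set. As $X$ is connected, the claim follows.
\end{proof}

\begin{proof}
  [Proof of Corollary \ref{multiplicity}]
  By the Gaussian decay in the proof of Theorem \ref{main},
  \[
    U_\zeta=\sum_{j\in\Z}e^{-ij\zeta}\,U\circ T^j
  \]
  is an entire function of $\zeta$ with values in the space of solutions of \eqref{eigen} in $W^{1,2}_\loc(X)$, and $U_\zeta\circ T=e^{i\zeta}U_\zeta$. It is not identically zero, because its mean over $0\le\zeta\le 2\pi$ is $U$. For any $\zeta_0$, its first nonzero Taylor coefficient at $\zeta_0$ is a solution on which $T$ acts by $e^{i\zeta_0}$. Taking $\zeta_0=\frac{2\pi l}{d}$ for $l=0,1,\ldots,d-1$, we obtain $d$ linearly independent eigenfunctions on $X/d\Z$.
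\end{proof}

%%%%% Section 6 %%%%%

\section{Questions}\label{Questions}

We end with three limitations of the construction. First, the function $m$ blows up like $|z|^{-\frac{2}{n}}$ at the branch points. For this reason our estimates need $\gamma>0$, and they do not produce a Lipschitz weight.

\begin{question}
  Does Theorem \ref{main} hold for $q=\infty$?
\end{question}

Second, we obtain smallness by taking many branch points, so the genus is large and grows with $q$.

\begin{question}
  Is there a periodic surface for which Theorem \ref{main} holds for all finite $q$? Can $\Sigma$ have genus two?
\end{question}

Third, the potential $v$ depends on one variable only, which is what makes the resulting weight bounded. For a deck group of rank two, the obstructions are indexed by a lattice of rank two, and such a potential does not have enough Fourier coefficients for our argument.

\begin{question}
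  Can a weighted Laplacian on a connected $\Z^2$-covering of a closed surface have an eigenvalue?
\end{question}

\end{document}
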